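\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title{The initial Newton slopes of Artin-Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how the Newton polygon of an Artin-Schreier curve of $p$-rank $0$ can begin when the characteristic $p$ is fixed. We prove that any given number of slopes can be prescribed, with their multiplicities, if they are small and lie within a fixed factor $\tau<2$ of each other. The only restriction is an integrality condition satisfied by all Artin-Schreier curves. The curves are defined over $\FF_p$ and their genera have positive lower density. In particular, every sufficiently small positive rational number is the first slope of a smooth curve over $\FF_p$. When $p=2$, every convex lattice polygon with positive slopes is, after an integral shear, the beginning of the Newton polygon of a hyperelliptic curve.\\
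Keywords: Artin-Schreier, hyperelliptic, curve, Newton polygon, slope.\\
MSC: 11G20, 11T23, 14H40.
\end{abstract}

\section{Introduction}

Fix a prime $p$. A polynomial $f\in\FF_p[x]$ of degree prime to $p$ defines a smooth projective {\it Artin-Schreier curve} $Y_f$ with affine equation $y^p-y=f(x)$. Its genus is $g=(p-1)(\deg f-1)/2$. The {\it slopes} of $Y_f$ are the $p$-adic valuations of its $2g$ Frobenius eigenvalues. In increasing order, they form its {\it Newton polygon}. They are all positive since $Y_f$ has $p$-rank $0$. The smallest one is the {\it first slope}.

It is not known which Newton polygons come from smooth curves, see \cite{Oo05}, \cite{Pr}. Pries and Zhu found the components of the $p$-rank strata of the moduli space of Artin-Schreier curves, and asked which Newton polygons occur on each of them \cite[Question 2]{PZ}. This paper concerns the strata of $p$-rank $0$, with $p$ fixed and $g$ varying.

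By a {\it polygon} we mean a convex piecewise linear graph which starts at the origin and has finitely many sides, all of positive slope. It is {\it admissible} if its vertices lie in $(p-1)\ZZ\times\ZZ$. The Newton polygon of an Artin-Schreier curve of $p$-rank $0$ is admissible, Lemma \ref{Ladm}. The main result is a converse for the beginning of the polygon.

\begin{theorem}\label{T1}
Let $r\geq1$ and $1<\tau<2$. There is a constant $c=c(p,r,\tau)>0$ with the following property. Let $\xi$ be an admissible polygon with $r$ sides, with first slope $\lambda<c$, and with all slopes less than $\tau\lambda$.
\begin{enumerate}
\item There exists $f\in\FF_p[x]$ such that the part of the Newton polygon of $Y_f$ with slopes less than $\tau\lambda$ is exactly $\xi$. The number of monomials of $f$ is bounded in terms of $r$ and $\tau$.
\item The genera of these curves $Y_f$ form a set of positive lower density.
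\end{enumerate}
\end{theorem}

The case of one side already gives a new result about Jacobians.

\begin{corollary}\label{C1}
There is a constant $c_p>0$ such that every rational number in $(0,c_p)$ is the first slope of a smooth projective curve over $\FF_p$. The curve can be chosen to be Artin-Schreier, and so hyperelliptic when $p=2$.
\end{corollary}

The closest earlier results concern the values $1/n$. When $p=2$, Scholten and Zhu showed that a hyperelliptic curve of $2$-rank $0$ and genus $2^{n-1}-1$ has first slope $1/n$ \cite{SZ}. Moore and Zhu constructed curves with first slope $1/n$ for every $p$ and every $n>2$ \cite{MZ}. Refining the bound of \cite{MM}, Blache proved that the generic first slope for polynomials with a given set of exponents is a combinatorial invariant of that set, its $p$-density \cite{Bl12}. Further individual values come from computing $p$-densities, or Gauss and Jacobi sums as in \cite{Sch}. As far as we know, the first slopes of curves in a fixed characteristic were not known to be dense in any interval.

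The hypotheses on the slopes in Theorem \ref{T1} can always be arranged by a change of basis of the lattice. Thus the beginning of a Newton polygon can have any shape.

\begin{corollary}\label{C2}
Let $\xi$ be any admissible polygon. For every large integer $t$, the image of $\xi$ under the shear $(x,y)\mapsto(x+(p-1)ty,\,y)$ is the union of the first sides of the Newton polygon of an Artin-Schreier curve over $\FF_p$.
\end{corollary}

To explain the difficulty, note that it is easy to make a given slope appear. By Stickelberger's theorem, the curve $y^p-y=x^{p^n-1}$ has all the slopes $1/n,\ldots,(n-1)/n$. The problem is to keep the other small slopes away. By the dimension formula in \cite{Oo01}, the principally polarized abelian varieties of dimension $g$ with first slope at least $\lambda$ have codimension at least $\lambda g(g+1)/2$ in their moduli space. For large $g$, this exceeds the dimension $3g-3$ of the moduli space of curves, so a dimension count predicts that the curves in Theorem \ref{T1} do not exist.

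The proof starts from Dwork's trace formula, which expresses the slopes in terms of cycles in a weighted graph. These cycles are essentially the irreducible solutions of the modular equations studied by Blache \cite{Bl12}, \cite{Bl15}. We impose one congruence on the exponents of $f$ for each side of $\xi$, which forces a cycle of the right length and weight. We then choose the exponents at random subject to these congruences. Excluding words of low weight by a random choice is the idea of Gilbert and Varshamov \cite{Gi}, \cite{Va}. The main work is to choose the congruences so that they do not themselves force unwanted cycles.

Theorem \ref{T1} is only a partial answer to the question of Pries and Zhu. The constant $c$ is effective but very small, and the theorem says nothing about slopes larger than $2\lambda$.

The paper is organized as follows. Section \ref{S2} relates slopes to cycles. Section \ref{S3} constructs the coefficients of the congruences. The exponents are chosen in Section \ref{S4}, and the results above are proved in Section \ref{Smain}. Some questions are collected at the end.

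\section{Cycles and Artin-Schreier curves}\label{S2}

\subsection{Newton polygons of Artin-Schreier curves}

\begin{lemma}\label{Ladm}
Let $Y$ be a $\ZZ/p$-cover of the projective line over an algebraically closed field of characteristic $p$. The vertices of its Newton polygon lie in $(p-1)\ZZ\times\ZZ$.
\end{lemma}

\begin{proof}
The vertices are lattice points by the Dieudonn\'e-Manin classification. Let $K_0$ be the fraction field of the Witt ring. The group $\ZZ/p$ acts on $H^1_{\rm cris}(Y)\otimes K_0$ without invariants and preserves the slope decomposition. So each summand is a vector space over $K_0(\zeta_p)$, which has degree $p-1$ over $K_0$.
\end{proof}

Let $J$ be a finite set and let $d=(d_\iota)_{\iota\in J}$ be a vector of positive integers. Let $f=\sum_{\iota\in J}x^{d_\iota}$ and suppose $p\nmid\deg f$. The numerator of the zeta function of $Y_f$ is the product of the $p-1$ Galois conjugates of the $L$-function $L(f,T)\in\ZZ[\zeta_p][T]$ of the exponential sums of $f$ on the affine line. The conjugates have the same Newton polygon since $p$ is totally ramified in $\ZZ[\zeta_p]$.

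Let $E$ be the Artin-Hasse exponential and let $\pi$ be the uniformizer of $\ZZ_p[\zeta_p]$ with $E(\pi)=\zeta_p$. For a vector $a$ with nonnegative entries, let $|a|$ be the sum of its entries. Write
$$\prod_{\iota\in J}E(\pi x^{d_\iota})=\sum_{a\in\ZZ_{\geq0}^J}c_a\pi^{|a|}x^{d\cdot a}=\sum_{i}F_ix^i.$$
Then $c_a\in\ZZ_p$, and $c_a=1$ if $a\in\{0,1\}^J$. Let $\Phi$ be the matrix $(F_{pi-j})_{i,j\geq1}$. By Dwork's theory \cite{Dw}, \cite{Se}, \cite{Bo}, the series $\det(1-T\Phi)$ is entire and
\begin{equation}\label{Edwork}
L(f,T)=\frac{\det(1-T\Phi)}{(1-pT)\det(1-pT\Phi)}.
\end{equation}
Since $\Phi$ has integral entries, $L(f,T)$ and $\det(1-T\Phi)$ have the same reciprocal zeros of $\pi$-adic valuation less than $p-1$.

\subsection{The graph of a polynomial}

Define a directed graph $\Gamma_d$ whose vertices are the positive integers. For each $a\in\ZZ_{\geq0}^J$ with $pi-j=d\cdot a$, it has an edge from $i$ to $j$ with {\it label} $a$ and {\it weight} $|a|$. The weight of a path is the sum of the weights of its edges. A {\it cycle} is a closed path with no repeated vertex.

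\begin{example}
Let $p=2$ and $f=x^7$. The cycle $1\to2\to4\to1$ has weight $1$ and the cycle $3\to6\to5\to3$ has weight $2$. They account for the slopes $1/3$ and $2/3$ of $Y_f$.
\end{example}

Consider a closed path of length $\ell$. Write its vertices $i(t)$ and its labels $a(t)$ as functions of $t\in\ZZ$ with period $\ell$, so that $i(t+1)=p\,i(t)-d\cdot a(t)$. Define
$$x(t)=\sum_{\nu\geq0}a(t+\nu)p^{-\nu-1}\in\RR_{\geq0}^J.$$

\begin{lemma}\label{Lpath}
One has $x(t)\equiv p^tx(0)\bmod\ZZ^J$ for $t\geq0$, and $i(t)=d\cdot x(t)$. The weight of the path is $(p-1)\sum_{t=0}^{\ell-1}|x(t)|$.
\end{lemma}

\begin{proof}
The first and last claims follow from $a(t)=p\,x(t)-x(t+1)$. The sequence $i(t)-d\cdot x(t)$ is periodic and is multiplied by $p$ at each step, so it vanishes.
\end{proof}

\subsection{Slopes and light cycles}

Fix $0<\theta<p-1$. A cycle is {\it light} if its weight is less than $\theta$ times its length.

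\begin{proposition}\label{Pcrit}
Let $C_1,\ldots,C_r$ be vertex-disjoint light cycles of $\Gamma_d$ with labels in $\{0,1\}^J$. Let $n_b$ and $w_b$ be the length and weight of $C_b$, and suppose the ratios $w_b/n_b$ are distinct. Suppose that for every light cycle $C$ there is an index $b$ such that:
\begin{enumerate}
\item $C$ has length $n_b$ and contains more than half of the vertices of $C_b$;
\item either $C=C_b$ or the weight of $C$ exceeds $w_b$.
\end{enumerate}
Then the slopes of $Y_f$ less than $\theta/(p-1)$ are the numbers $w_b/((p-1)n_b)$, with multiplicities $(p-1)n_b$.
\end{proposition}

\begin{proof}
Expand the principal minors of $\Phi$. This writes $\det(1-T\Phi)$ as a sum over all finite sets of vertex-disjoint cycles. A set with total length $n$ and total weight $w$ contributes an element of $\ZZ_p\pi^wT^n$. The contribution is $\pm\pi^wT^n$ if all the labels lie in $\{0,1\}^J$.

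Let $\vartheta\in(0,\theta)$ be different from all $w_b/n_b$. We minimize $w-\vartheta n$ over these sets. A cycle which is not light adds a positive amount. By (1), two light cycles with the same index $b$ share a vertex, so a set contains at most one of them. By (2), such a cycle adds at least $w_b-\vartheta n_b$, with equality only for $C_b$. Thus the minimum is attained only by the set $\{C_b: w_b/n_b<\vartheta\}$.

It follows that $\det(1-T\Phi)$ has exactly $\sum_{w_b/n_b<\vartheta}n_b$ reciprocal zeros $\alpha$ with $\ord_\pi\alpha<\vartheta$. The result follows from \eqref{Edwork} by varying $\vartheta$.
\end{proof}

\section{Integers with few nonzero digits}\label{S3}

The goal of this section is Proposition \ref{Pword}. It provides integers $u_j$ whose digits will be the labels of the cycles $C_b$.

\begin{notation}\label{Nconst}
Fix $r$ and $\tau$ as in Theorem \ref{T1}. Let
$$\eps=\frac{2-\tau}{10},\qquad k=\lceil35/\eps^2\rceil,\qquad\eta=\frac1{2r(k+1)}.$$
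Let $B$ be an integer which is sufficiently large in terms of $p$, $r$ and $\tau$, and let
$$\rho=(r+2)B^{-3},\qquad h=B^{-2}.$$
In this section, implied constants depend only on $p$, $r$ and $\tau$. Digits are taken in base $p$, and $\sigma(A)$ is the sum of the digits of an integer $A\geq0$.
\end{notation}

For $m\geq1$, a {\it random $m$-word} is an integer
$$u=\sum_{i=0}^{m-1}p^{Bi+b_i},$$
where $b_0,\ldots,b_{m-1}$ are independent and uniformly distributed in $\{0,\ldots,B-1\}$. Thus $\sigma(u)=m$ and $u<p^{Bm}$.

\subsection{Multiples of a random word}

Multiplication by a power of $p$ does not change the digit sum. The next lemma says that any other fixed multiplier is very likely to nearly double it, at least.

\begin{lemma}\label{Lmult}
Let $\kappa>1$ be an integer prime to $p$ and let $u$ be a random $m$-word. The probability that $\sigma(\kappa u)<(2-5\eps)m$ is at most $B^{-\eps m/2}$.
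\end{lemma}

\begin{proof}
The $i$th {\it block} of an integer $A$ is the residue of $\lfloor A/p^{Bi}\rfloor$ modulo $p^B$, viewed as a string of $B$ digits. For a positive integer $\gamma$ and $0\leq i<m$, the $i$th block of $\gamma u$ is
$$T_i(\gamma)+\gamma p^{b_i}\bmod p^B,$$
where $T_i(\gamma)$ is the $i$th block of $\gamma\sum_{i'<i}p^{Bi'+b_{i'}}$. It depends only on $b_0,\ldots,b_{i-1}$.

Write $\kappa-1=p^e\gamma$ with $p\nmid\gamma$, and let $D=\lceil2/\eps\rceil$. Call $i\in\{0,\ldots,m-1\}$ {\it exceptional} if one of the following holds:
\begin{enumerate}
\item[(a)] the $i$th block of $\gamma u$ is $0$ or $p^B-1$;
\item[(b)] $b_i$ is among the $D$ lowest positions at which $T_i(\kappa)$ has a nonzero digit.
\end{enumerate}
The residue of $\gamma p^{b_i}$ modulo $p^B$ determines $b_i$. So, given $b_0,\ldots,b_{i-1}$, at most $D+2$ values of $b_i$ make $i$ exceptional. The probability that at least $\eps m$ indices are exceptional is therefore at most $2^m((D+2)/B)^{\eps m}\leq B^{-\eps m/2}$.

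Suppose that fewer than $\eps m$ indices are exceptional and that $\sigma(\kappa u)<2m$. It suffices to show $\sigma(\kappa u)\geq(2-5\eps)m$. Let $\delta_\nu$ be the $\nu$th digit of $\kappa u$ minus the $\nu$th digit of $u$.

We first count the negative $\delta_\nu$. Each equals $-1$ and occurs at a position $\nu=Bi+b_i$ where $\kappa u$ has digit $0$. Since $p\nmid\kappa$, the digit of $T_i(\kappa)$ at $b_i$ is then nonzero. If $i$ is not exceptional, $T_i(\kappa)$ has at least $D$ nonzero digits below $b_i$. These are also digits of the $i$th block of $\kappa u$. At most $2m/D\leq\eps m$ blocks have this many nonzero digits. So at most $2\eps m$ of the $\delta_\nu$ are negative.

We next count the nonzero $\delta_\nu$. Since $\kappa u\equiv u\bmod p^e$, one has $\gamma u=\sum_{\nu\geq0}\delta_{\nu+e}p^\nu$. The terms with $\nu<Bi$ have a sum of absolute value less than $p^{Bi}$. Thus (a) holds whenever $\delta_{\nu+e}=0$ for all $Bi\leq\nu<B(i+1)$. So at least $(1-\eps)m$ of the $\delta_\nu$ are nonzero.

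It follows that $\sigma(\kappa u)-m=\sum_\nu\delta_\nu\geq(1-\eps)m-4\eps m$.
\end{proof}

\subsection{Real numbers with sparse expansions}

Let $K\subset\RR$ be the compact set of all sums $\sum_{\nu\geq0}\alpha_\nu p^{-\nu-1}$, where the $\alpha_\nu$ are nonnegative integers and
$$\alpha_0+\cdots+\alpha_{\ell-1}\leq\rho\ell\quad\text{for all }\ell\geq1.$$

\begin{lemma}\label{LK}
\begin{enumerate}
\item $K\subset[0,p^{-B^2}]$.
\item For $0<\delta\leq1$, the set $K$ is covered by at most $3\delta^{-h}$ intervals of length $\delta$.
\item There are $O(Q^{2h}\log2Q)$ reduced fractions $a/q$ with $1\leq q\leq Q$ which lie within $q^{-2}$ of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha_\nu\leq\rho(\nu+1)$, the terms with $\nu\geq\ell$ have sum at most $\rho(\ell+2)p^{-\ell}$. For $\ell=B^2$, one has $\rho(\ell+2)<1$ and the earlier terms vanish. This proves (1).

Let $\ell=\lceil\log_p(1/\delta)\rceil$ and $j=\lfloor\rho\ell\rfloor$. The number of choices for $\alpha_0,\ldots,\alpha_{\ell-1}$ is at most
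$$\binom{\ell+j}{j}\leq(1+\rho)^{\ell+j}\rho^{-j}\leq\exp(2\rho\ell)\rho^{-\rho\ell}.$$
Each choice needs at most $2+\rho\ell\leq2\exp(\rho\ell)$ intervals of length $\delta$. Since $B$ is large, $\rho(3+\log(1/\rho))\leq h\log p$. So the total is at most $2p^{h\ell}\leq3\delta^{-h}$, which proves (2).

Distinct fractions with denominators in $[R,2R)$ are at least $(2R)^{-2}$ apart. By (2), only $O(R^{2h})$ of them lie within $R^{-2}$ of $K$. Summing over $R=1,2,4,\ldots$ proves (3).
\end{proof}

\subsection{Torsion points}

For an integer $u$, consider the subset $K-uK=\{y-ux: x,y\in K\}$ of $\RR/\ZZ$. Call $u\geq1$ {\it good} if it has the following properties.
\begin{enumerate}
\item[(G1)] If $x,y\in K$ and $y\equiv ux\bmod\ZZ$, then $y=ux$.
\item[(G2)] Every nonzero torsion point of $K-uK$ has order at least $2^{B-1}$.
\item[(G3)] For all $R\geq1$, the set $K-uK$ has at most $R^\eta$ points of order at most $R$.
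\end{enumerate}

\begin{lemma}\label{Lgood}
The integer $1$ is good. The probability that a random $m$-word is good tends to $1$ as $B\to\infty$, uniformly in $m$.
\end{lemma}

\begin{proof}
We begin with two remarks. First, if (G2) holds, then (G3) only needs to be checked for $R\geq2^{B-1}$. Second, if $R\geq u$, then Lemma \ref{LK}(2) covers $K-uK$ by at most $9R^{5h}$ intervals of length $2R^{-2}$. Points of order at most $R$ are at least $R^{-2}$ apart, so there are $O(R^{5h})$ of them in $K-uK$. This is at most $R^\eta$ when $R\geq2^{B-1}$. With Lemma \ref{LK}(1), these remarks show that $1$ is good.

Now let $u$ be a random $m$-word and let $U=p^{Bm}$. For each $x\in K$, use Dirichlet's theorem to choose a reduced fraction $a/q$ with
$$1\leq q\leq U^3,\qquad|x-a/q|\leq1/(qU^3)\leq q^{-2}.$$
If $q=1$, then $a=0$ and $x\leq U^{-3}$. If $q>1$, then $x\geq1/(2q)$, so $q\geq p^{B^2}/2$. In that case, the integer $j=\lfloor B^{-1}\log_pq\rfloor$ satisfies $B-1\leq j\leq3m$.

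We claim that the following holds with probability tending to $1$:
\begin{equation}\label{Eevent}
\text{if $x,y\in K$, $q>1$, and $y-ux$ has finite order $\omega$, then $\omega>2^j$.}
\end{equation}
Fix $j$. By Lemma \ref{LK}(3), and since $B\leq j+1$, there are $\exp(O(j))$ choices for $a/q$ and for $\omega\leq2^j$. If $y-ux$ has order $\omega$, then $ua/q$ lies within $1/q$ of $K+\omega^{-1}\ZZ$. By Lemma \ref{LK}(2), this confines $ua$, and thus $u$, to $O(\omega q^h)=\exp(O(j))$ classes modulo $q$.

Let $i=\min(m,j)\geq j/3$. The sum of the lowest $i$ terms of $u$ is independent of the other terms, and is uniformly distributed among $B^i$ integers less than $p^{Bi}\leq q$. So $u$ lies in a given class modulo $q$ with probability at most $B^{-j/3}$. Thus \eqref{Eevent} fails with probability at most $\sum_{j\geq1}\exp(O(j))B^{-j/3}$, which tends to $0$.

Assume \eqref{Eevent}. Suppose $y-ux$ has finite order $\omega$, with $x,y\in K$. If $q>1$, then $\omega>2^{B-1}$. If $q=1$, then the real number $y-ux$ has absolute value at most $\max(p^{-B^2},U^{-2})\leq2^{-B}$. This proves (G1) and (G2).

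It remains to check (G3) for $2^{B-1}\leq R<U$. If $\omega\leq R$, then either $q=1$ or $q<p^{2Bj}<R^{2B\log_2p}$. By Lemma \ref{LK}(3), there are $O(R^{O(1/B)}B\log R)$ possible fractions $a/q$. The point $y-ux$ lies within $U^{-2}<R^{-2}$ of $K-ua/q$, which leaves $O(R^{2h})$ possibilities for each fraction. The total is $O(R^{O(1/B)}\log^2R)$, which is at most $R^\eta$ since $B$ is large and $R\geq2^{B-1}$.
\end{proof}

\subsection{Words of prescribed weight}

\begin{proposition}\label{Pword}
Let $w$ and $n$ be positive integers with $B^3w\leq n\leq16B^3w$. There exist good integers $u_0=1,u_1,\ldots,u_{k'}$, with $0\leq k'\leq k$ and with all digits in $\{0,1\}$, such that:
\begin{enumerate}
\item $\sum_{j=0}^{k'}\sigma(u_j)=w$ and $2\sum_{j=0}^{k'}u_j<p^n-1$;
\item if a positive integer $\kappa$ is not a power of $p$, and $\kappa u_j<p^n$ for all $j$, then $\sum_{j=0}^{k'}\sigma(\kappa u_j)\geq\tau w$.
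\end{enumerate}
\end{proposition}

\begin{proof}
In (2), one can assume that $\kappa>1$ is prime to $p$. Note that $\sigma(\kappa)\geq2$. If $w\leq k$, take $k'=w-1$ and all $u_j=1$.

Suppose $w>k$ and let $k'=k$. Let $m=\lfloor(w-1)/k\rfloor\geq1$ and write $w-1=m_1+\cdots+m_k$ with $m_j\in\{m,m+1\}$. For $1\leq j\leq k$, choose a random $m_j$-word $u_j$, independently. Then (1) holds, since $u_j<p^{Bw}$ and $n\geq B^3w$. By Lemma \ref{Lgood}, all the $u_j$ are good with probability tending to $1$. It suffices to show that (2) fails with probability tending to $0$.

Call $j\geq1$ {\it deficient} for $\kappa$ if $\sigma(\kappa u_j)<(2-5\eps)m_j$. If $\kappa$ violates (2), then
$$\sum_{j=1}^k\sigma(\kappa u_j)<(2-10\eps)\sum_{j=1}^km_j.$$
So the sum of $2m_j$ over the deficient indices exceeds $5\eps km$. Since $m_j\leq2m$, more than $\eps k$ indices are deficient.

Fix a set $S$ of more than $\eps k$ indices and an index $j_0\in S$, and condition on $u_{j_0}$. If $j_0$ is deficient, then $\kappa u_{j_0}$ is an integer less than $p^n$ with digit sum at most $4m$, and this integer determines $\kappa$. Since $n\leq32kB^3m$, there are at most
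$$\binom{n+4m}{4m}\leq B^{16m}$$
candidates for $\kappa$. By Lemma \ref{Lmult} and independence, the other indices in $S$ are all deficient for a given candidate with probability at most $B^{-(\eps k-1)\eps m/2}\leq B^{-17m}$. Thus (2) fails with probability at most $2^kB^{-m}$.
\end{proof}

\section{Curves with prescribed initial slopes}\label{S4}

\subsection{Avoiding a set of small dimension}

Let $J$ be a set with $N$ elements. For $z$ in $\RR^J$ or $(\RR/\ZZ)^J$, let $\|z\|$ be the largest distance from a coordinate of $z$ to $\ZZ$. For an integer $H$, let $V_H$ be the set of $v\in\ZZ^J$ with all entries in $[H,2H)$. In this section, implied constants may depend on anything except $H$ and $v$.

\begin{proposition}\label{Pavoid}
Let $Z\subset(\RR/\ZZ)^J$ be compact. Suppose that $Z$ is covered by $O(\delta^{-\beta})$ balls of radius $\delta$ for all $0<\delta\leq1$, where $\beta<1/(8N)$. Suppose that the reciprocals of the orders of the nonzero torsion points of $Z$ have sum less than $1/100$. If $H$ is large, then at least $9/10$ of the vectors $v\in V_H$ satisfy:
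\begin{equation}\label{Eavoid}
\text{if $z\in Z$ and $v\cdot z=0$ in $\RR/\ZZ$, then $\|z\|\leq H^{-2}$.}
\end{equation}
\end{proposition}

\begin{proof}
Cover $Z$ by $O(H^{4\beta})$ balls of radius $H^{-4}$, each meeting $Z$. If $v$ annihilates a point of the ball with center $z_1$, then $v$ lies in
$$W(z_1)=\{v\in V_H:\|v\cdot z_1\|\leq2NH^{-3}\}.$$
The sets $W(z_1)$ with at most $H^{N-1/(2N)}$ elements contain $o(H^N)$ vectors in total. We discard these vectors.

Consider one of the other balls. In each coordinate direction, some line contains more than $H^{1-1/(2N)}$ points of $W(z_1)$. Two of them are at a distance $q\leq2H^{1/(2N)}$. So that coordinate of $z_1$ is within $4NH^{-3}$ of $q^{-1}\ZZ$. It follows that the ball lies within $5NH^{-3}$ of a torsion point $z_0$ of order $\omega\leq2^NH^{1/2}$.

If $z_0=0$, then no point of the ball violates \eqref{Eavoid}. Suppose $z_0\neq0$. If $v$ annihilates a point of the ball, then $\|v\cdot z_0\|\leq10N^2H^{-2}<1/\omega$, and so $v\cdot z_0=0$. Covering $V_H$ by cubes of side $\omega$ shows that this happens for a proportion at most $(1+\omega/H)^N/\omega\leq2/\omega$ of $V_H$.

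It remains to sum $2/\omega$ over the distinct nonzero points $z_0$ which arise. Those with $R\leq\omega<2R$ are at least $(2R)^{-2}$ apart and lie within $R^{-2}$ of $Z$. So there are $O(R^{2\beta})$ of them. Thus there is a number $R_0$, independent of $H$, such that the points with $\omega>R_0$ contribute less than $1/100$. Only finitely many points have order at most $R_0$. Since $Z$ is closed, those which arise for large $H$ lie in $Z$. They contribute less than $2/100$.
\end{proof}

\subsection{The exponents}\label{Sexp}

Let $\xi$ be as in Theorem \ref{T1}. For $1\leq b\leq r$, let its $b$th side have width $(p-1)n_b$ and height $w_b$. Then $n_b$ and $w_b$ are positive integers. Let
$$\theta=\tau(p-1)\lambda,\qquad B=\lfloor\theta^{-1/3}\rfloor.$$
Choose $c$ so small that $B$ is as large as needed in terms of $p$, $r$ and $\tau$. By hypothesis,
\begin{equation}\label{Ewindow}
\theta/2<\theta/\tau\leq w_b/n_b<\theta.
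\end{equation}
Since $(2B)^{-3}<\theta\leq B^{-3}$, Proposition \ref{Pword} applies to $(w_b,n_b)$. It yields integers $u_{b,0}=1,u_{b,1},\ldots,u_{b,k_b}$.

\begin{notation}\label{Nexp}
Let $J=\{(b,j):1\leq b\leq r,\ 0\leq j\leq k_b\}$. It has $N\leq r(k+1)$ elements. Let $M_b=p^{n_b}-1$. For $v\in V_H$, define $d\in\ZZ^J$ by
$$d_{b,0}=M_bv_{b,0}-\sum_{j\geq1}u_{b,j}v_{b,j},\qquad d_{b,j}=v_{b,j}\quad(j\geq1).$$
Define an invertible linear map $\Lambda:\RR^J\to\RR^J$ by
$$(\Lambda x)_{b,0}=M_bx_{b,0},\qquad(\Lambda x)_{b,j}=x_{b,j}-u_{b,j}x_{b,0}\quad(j\geq1).$$
Then $d\cdot x=v\cdot\Lambda x$. Let $Z=\prod_{(b,j)\in J}(K-u_{b,j}K)\subset(\RR/\ZZ)^J$.
\end{notation}

The entries of $d$ are $O(H)$, and they are positive by Proposition \ref{Pword}(1). They satisfy the congruences $\sum_ju_{b,j}d_{b,j}\equiv0\bmod M_b$ mentioned in the introduction.

For $t\geq0$, let $x_b(t)\in[0,1)^J$ be the vector whose entry at $(b,j)$ is the fractional part of $p^tu_{b,j}/M_b$ and whose entries at $(b',j)$ vanish for $b'\neq b$. Since $u_{b,0}=1$, the vectors $x_b(0),\ldots,x_b(n_b-1)$ are distinct and nonzero, and $x_b(n_b)=x_b(0)$. Since $\Lambda x_b(t)\in\ZZ^J$, the numbers $d\cdot x_b(t)$ are positive integers. They are the vertices of a closed path $C_b$ in $\Gamma_d$ with labels $p\,x_b(t)-x_b(t+1)$. The entries of these labels are the digits of the $u_{b,j}$. So $C_b$ has length $n_b$, weight $w_b$, and labels in $\{0,1\}^J$.

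\begin{lemma}\label{Lchoose}
If $H$ is large, then at least one third of the vectors $v\in V_H$ have the following properties.
\begin{enumerate}
\item Condition \eqref{Eavoid} holds.
\item The paths $C_1,\ldots,C_r$ are vertex-disjoint cycles.
\item The entries of $d$ are distinct, and the largest is prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{LK}(2), the set $Z$ satisfies the covering hypothesis of Proposition \ref{Pavoid} with $\beta=2Nh$. This is less than $1/(8N)$ since $B$ is large. By (G3), $Z$ has at most $R^{N\eta}\leq R^{1/2}$ points of order at most $R$. By (G2), the sum of the reciprocal orders of its nonzero torsion points is then at most $\sum_{i\geq B-1}2^{(i+1)/2-i}<1/100$. So (1) holds for at least $9/10$ of $V_H$.

Since $\Lambda$ is invertible, a coincidence between two of the vertices $d\cdot x_b(t)$, with $0\leq t<n_b$, puts $v$ on one of finitely many hyperplanes independent of $H$. The same is true for a coincidence between two entries of $d$. This excludes $O(H^{N-1})$ vectors.

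Apart from $O(H^{N-1})$ vectors, $V_H$ is a disjoint union of cubes of side $p$ on each of which the index of the largest entry of $d$ is constant. Each entry of $d$ is a linear form in $v$ which is nonzero modulo $p$. So the largest entry is divisible by $p$ for a proportion $1/p+o(1)$ of $V_H$. The result follows since $9/10-1/2>1/3$.
\end{proof}

\subsection{The light cycles}

\begin{proposition}\label{Plight}
If $H$ is large and $v$ is as in Lemma \ref{Lchoose}, then $C_1,\ldots,C_r$ satisfy the hypotheses of Proposition \ref{Pcrit}.
\end{proposition}

\begin{proof}
The cycles $C_b$ are light by \eqref{Ewindow}. Let $C$ be any light cycle, with length $\ell$ and weight $w$. Define $i(t)$, $a(t)$ and $x(t)$ as before Lemma \ref{Lpath}. Let $n$ be the least common multiple of $n_1,\ldots,n_r$. The implied constants below do not depend on $C$.

We first choose a starting point on $C$. The periodic function
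$$A(t)=|a(t)|+|a(t+n)|+\sum_{b=1}^r|a(t+n_b)|$$
has mean $\mu=(r+2)w/\ell<\rho$. The partial sums of $A-\mu$ are periodic, and we shift $t$ so that they are largest at $0$. Then $A(0)+\cdots+A(L-1)\leq\rho L$ for all $L\geq1$. Thus
\begin{equation}\label{EinK}
x(0),\ x(n),\ x(n_1),\ \ldots,\ x(n_r)\in K^J.
\end{equation}

Next we show that $\Lambda x(0)\in\ZZ^J$. By Lemma \ref{Lpath},
$$M_bx(0)_{b,0}\equiv x(n_b)_{b,0}-x(0)_{b,0}\bmod\ZZ.$$
So the class of $\Lambda x(0)$ lies in $Z$ by \eqref{EinK}. Also $v\cdot\Lambda x(0)=i(0)$ is an integer. By \eqref{Eavoid}, $\|\Lambda x(0)\|\leq H^{-2}$. The matrix $(p^n-1)\Lambda^{-1}$ has integer entries, so
$$\|x(n)-x(0)\|=\|(p^n-1)x(0)\|=O(H^{-2}).$$
Both $x(n)$ and $x(0)$ lie in $[0,1/4]^J$ by \eqref{EinK}, so the entries of their difference are $O(H^{-2})$. The integer $i(n)-i(0)=d\cdot(x(n)-x(0))$ is then $O(H^{-1})$, so it is zero. Since $C$ has no repeated vertex, $\ell$ divides $n$. Thus $x(n)=x(0)$, and so $(p^n-1)\Lambda x(0)\in\ZZ^J$. Together with $\|\Lambda x(0)\|\leq H^{-2}$, this gives $\Lambda x(0)\in\ZZ^J$.

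It follows that $x(0)_{b,0}=\kappa_b/M_b$ for some integers $\kappa_b\geq0$, and that $x(0)_{b,j}\equiv u_{b,j}x(0)_{b,0}\bmod\ZZ$. By (G1),
$$x(0)_{b,j}=\kappa_bu_{b,j}/M_b<1.$$
The $\kappa_b$ are not all zero, since $i(0)>0$.

Now we compute the weight. For $t\geq0$, write $x(t)=y(t)+e(t)$, where $y(t)$ is the vector of fractional parts of $p^tx(0)$ and $e(t)\in\ZZ_{\geq0}^J$. Both have period $\ell$. For an integer $0\leq X<M_b$, the fractional part of $p^tX/M_b$ has mean $\sigma(X)/((p-1)n_b)$. By Lemma \ref{Lpath},
\begin{equation}\label{Eweight}
\theta>\frac w\ell=\sum_{b=1}^r\frac1{n_b}\sum_{j=0}^{k_b}\sigma(\kappa_bu_{b,j})+\frac{p-1}{\ell}\sum_{t=0}^{\ell-1}|e(t)|.
\end{equation}
If $\kappa_b$ is a power of $p$, the $b$th term of the first sum is $w_b/n_b>\theta/2$. If $\kappa_b$ is any other positive integer, this term is at least $\tau w_b/n_b\geq\theta$, by Proposition \ref{Pword}(2) and \eqref{Ewindow}. So exactly one $\kappa_b$ is nonzero, and it equals $p^{t_0}$ for some $t_0\geq0$.

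For this index $b$, one has $y(t)=x_b(t+t_0)$. This has exact period $n_b$, so $n_b$ divides $\ell$. By \eqref{EinK}, $e(0)=e(n_b)=0$. So $i(n_b)=i(0)$ and $\ell=n_b$. Now \eqref{Eweight} reads
$$w=w_b+(p-1)\sum_{t=0}^{n_b-1}|e(t)|<\theta n_b<n_b/2.$$
Thus $e(t)=0$ for more than half of the $t$ in a period. For these $t$, the vertex $i(t)=d\cdot x_b(t+t_0)$ lies on $C_b$. Finally, $w>w_b$ unless all $e(t)$ vanish, in which case $C=C_b$.
\end{proof}

\subsection{Proofs of the main results}\label{Smain}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $H$ be large, choose $v$ as in Lemma \ref{Lchoose}, and let $f=\sum_{\iota\in J}x^{d_\iota}$. Then $f$ has $N\leq r(k+1)$ monomials and its degree is prime to $p$. By Propositions \ref{Pcrit} and \ref{Plight}, the slopes of $Y_f$ less than $\theta/(p-1)=\tau\lambda$ are the numbers $w_b/((p-1)n_b)$, with multiplicities $(p-1)n_b$. This proves (1).

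There are at least $H^N/3$ choices for $v$, and a given value of $\deg f$ occurs for at most $NH^{N-1}$ of them. So the curves $Y_f$ have at least $H/(3N)$ different genera, all of size $O(H)$. This holds for every large $H$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $c_p=c(p,1,3/2)$. For $0<a/n<c_p$, apply Theorem \ref{T1} to the segment from the origin to $((p-1)n,(p-1)a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The shear preserves $(p-1)\ZZ\times\ZZ$ and replaces a slope $\mu$ by $\mu/(1+(p-1)t\mu)$. So the image of $\xi$ is an admissible polygon with the same number of sides. As $t\to\infty$, its slopes tend to $0$ and their ratios tend to $1$. Theorem \ref{T1} applies with $\tau=3/2$.
\end{proof}

\subsection{Open questions}

\paragraph{Question 1:}
For fixed $p$, is every rational number in $(0,1/2]$ the first slope of a smooth curve?

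\smallskip

The endpoint $1/2$ is attained by the supersingular Artin-Schreier curves of \cite{GV}. The method of this paper needs the set $K$ to have small dimension, so it gives no information near $1/2$.

\paragraph{Question 2:}
Does Theorem \ref{T1} hold for some $\tau>2$?

\smallskip

The construction stops at $2$ because two translates of $C_b$ can be added. The sum is a closed path of length $n_b$ and weight $2w_b$. To go further, one would have to cancel the contributions of such paths by a special choice of the coefficients of $f$.

\paragraph{Question 3:}
For a given polygon $\xi$, which genera occur in Theorem \ref{T1}?

\smallskip

Infinitely many genera are missed when $p=2$, since the first slope is forced to be $1/n$ in genus $2^{n-1}-1$ \cite{SZ}.

\end{document}
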